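# The Wess-Zumino Action for Two-Dimensional Superdiffeomorphisms in Any Genus and for $N\le 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the chirally split superdiffeomorphism anomaly on compact super Riemann surfaces of any genus with $N\le4$ supersymmetries, without restricting the Beltrami coefficients. We evaluate its Wess-Zumino action as the integral of a local 2-form, plus the usual $SO(N)$ Wess-Zumino-Witten term when $N=3,4$. For $N=1$ and genus at least two, the action is a single explicit Berezin integral.

## 1 Introduction

The Maurer-Cartan (MC) form of a symmetry group turns an anomaly into its Wess-Zumino (WZ) action. Following Lazzarini's treatment of the bosonic theory [2], Gieres [1] determined the MC forms of the superdiffeomorphism group and found

$$-2\,\Gamma_{WZ}=\int d^4z\,(H_{\bar\theta}{}^z)^\varphi\,\partial D\ln\Lambda^\varphi-\int d^4z\,H_{\bar\theta}{}^z\,\partial D\ln\Lambda . \tag{1}$$

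This holds for $N=1$, on the superplane, and under the restriction $H_\theta{}^z=0$. The factor $\Lambda$ is non-local, since it comes from a solution of the Beltrami equation.

These assumptions have been relaxed separately. The planar $N=1$ theory is developed in [3, 4]. In higher genus, the $N=1$ anomaly is known for $H_\theta{}^z=0$ (see [3] and footnote 1 of [5]). Ader and Kachkachi [6] integrated it to a Polyakov action by means of multivalued differentials, contour integrals and residues; for the bosonic problem see [7, 8]. For extended supersymmetry, flat-space actions are known in the restricted $N=2$ geometry [9] and in $(N,0)$ superspace [10]. To our knowledge, neither the anomaly nor its WZ action has been constructed in higher genus when $H_\theta{}^z\neq0$ or $N\ge2$.

Here we remove the three assumptions together. The main result, eq. (21), covers $N\le4$ and both anomalies of the large $N=4$ theory. It requires no solution of the Beltrami equation, no singular background and no dissection of the surface.

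We use several existing tools: the formal frames of foliation theory [11], Chern-Simons forms with a background connection [12], and picture changing [13]. Descent equations for the $N=1$ anomaly were studied in [14]. Section 2 treats the general case. Section 3 makes every term explicit for $N=1$ and recovers eq. (1).

## 2 General case

### 2.1 Superconformal structures and frames

Let $\Sigma$ be a compact connected supermanifold with oriented two-dimensional body $\Sigma_0$. Functions are complex valued and may depend on Grassmann parameters. Forms are graded by total parity: $dz$ is odd, $d\theta$ is even, and $d$ is an odd derivation acting from the left.

A *superconformal structure* $H$ is an atlas of local maps $(Z,\Theta^1,\dots,\Theta^N)$ into $\mathbf C^{1|N}$. Its transition functions are holomorphic and preserve

$$e^Z=dZ-\Theta\cdot d\Theta$$

up to a factor. A superdiffeomorphism $\varphi$ acts by pull-back, $H\mapsto H^\varphi$.

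We fix a reference super Riemann surface (SRS) structure, with coordinates $(z,\theta^i)$ and derivatives $\partial$ and $D_i=\partial/\partial\theta^i+\theta^i\partial$. The number of antiholomorphic odd coordinates $\bar\theta$ is arbitrary. We only discuss the holomorphic sector.

Introduce auxiliary variables $(x,\eta_i)$, and write $'=\partial_x$ and $\mathsf D_i=\partial/\partial\eta_i+\eta_i\partial_x$. We give $x$ the *order* 2 and $\eta_i$ the order 1. A *frame* of $H$ is a formal series $(\mathbf Z,\boldsymbol\Theta)$ in $(x,\eta)$ whose coefficients are local functions on $\Sigma$. It must reduce to $(Z,\Theta)$ at $x=\eta=0$ and satisfy

$$\mathsf D_i\mathbf Z=\boldsymbol\Theta\cdot\mathsf D_i\boldsymbol\Theta,\qquad \boldsymbol\Lambda\equiv\mathbf Z'+\boldsymbol\Theta\cdot\boldsymbol\Theta'\ \text{ invertible}. \tag{2}$$

An example is the *translation frame* $(Z+x-\eta\cdot\Theta,\ \Theta-\eta)$.

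Two frames differ by a function with values in the group $G=G_0\ltimes G_+$ of formal superconformal maps fixing the origin. The subgroup $G_0$ consists of dilatations and $O(N)$ rotations. The elements of $G_+$ are the exponentials of contact vector fields whose generating functions $\xi(x,\eta)$ have order at least 3.

### 2.2 Maurer-Cartan forms and equations

The MC form of a frame is

$$\Omega=\boldsymbol\Lambda^{-1}\,(d\mathbf Z-\boldsymbol\Theta\cdot d\boldsymbol\Theta), \tag{3}$$

where $d$ does not act on $(x,\eta)$. It does not depend on the chart $(Z,\Theta)$, and it satisfies

$$d\Omega=\Omega\,\Omega'-\tfrac14\,\mathsf D_i\Omega\,\mathsf D_i\Omega . \tag{4}$$

To prove this, let the differential act on $(x,\eta)$ as well. Then $e^Z$ pulls back to $\boldsymbol\Lambda\vartheta$, where $\vartheta=dx-\eta\cdot d\eta+\Omega$. The matrix $\mathsf D_i\boldsymbol\Theta_j/\sqrt{\boldsymbol\Lambda}$ is orthogonal and $de^Z=-d\Theta\cdot d\Theta$. Hence $d\vartheta=-(d\eta+n)^2$ modulo $\vartheta$, with $n$ free of $d\eta$. Direct differentiation gives, modulo $\vartheta$,

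$$d\vartheta=-(d\eta-\tfrac12\mathsf D\Omega)^2+\big[d\Omega-\Omega\Omega'+\tfrac14\mathsf D_i\Omega\,\mathsf D_i\Omega\big].$$

Comparing the two expressions shows that the bracket vanishes.

A solution of (4) for $N\le3$ is a solution for $N=4$ that is independent of some $\eta_i$. It therefore suffices to expand (4) for $N=4$. We use the notation

$$(\star A)_{jk}=\tfrac12\epsilon_{jklm}A_{lm},\qquad(\psi\wedge\chi)_{jk}=\psi_j\chi_k-\chi_j\psi_k .$$

The components $e=\Omega$, $\psi_j$, $A_{jk}=-A_{kj}$, $\chi_j$ and $v$ are defined by

$$\begin{gathered}\mathsf D_je=2\psi_j,\qquad \mathsf D_j\psi_k=\tfrac12\delta_{jk}e'+A_{jk},\qquad \mathsf D_jA_{kl}=\epsilon_{jklm}\chi_m+\delta_{jk}\psi_l'-\delta_{jl}\psi_k',\\ \mathsf D_j\chi_k=\star A'_{jk}-\delta_{jk}v,\qquad \mathsf D_jv=-\chi_j' .\end{gathered} \tag{5}$$

These relations follow from $\{\mathsf D_j,\mathsf D_k\}=2\delta_{jk}\partial_x$. From now on the components are evaluated at $x=\eta=0$. The forms $e,A,v$ are odd and $\psi,\chi$ are even. Applying the $\mathsf D_j$, which anticommute with $d$, to (4) gives

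$$\begin{aligned}de&=ee'-\psi\cdot\psi,\\ d\psi&=e\psi'-\tfrac12e'\psi+A\psi,\\ F\equiv dA-A^2&=eA'-\psi\wedge\psi'-\star(\psi\wedge\chi),\\ d\chi&=e\chi'+\tfrac12e'\chi+A\chi+(\star A')\psi+v\psi,\\ dv&=(ev+\psi\cdot\chi)' .\end{aligned} \tag{6}$$

These equations may be differentiated with respect to $x$.

An element $(L,O)$ of $G_0$ acts by

$$\begin{gathered}e\to e/L,\qquad \psi\to L^{-1/2}O\psi,\qquad (\psi',\chi)\to L^{1/2}O(\psi',\chi),\qquad v\to Lv,\\ e'\to e'+d\ln L,\qquad A\to OAO^{-1}+dO\,O^{-1}.\end{gathered} \tag{7}$$

For $N=4$ we take $O\in SO(4)$. For $N\le3$ we embed $O(N)$ in $SO(4)$.

Along a one-parameter subgroup $\exp(r\xi)$ of $G_+$, the contraction of $\Omega$ with $\partial_r$ is $\iota_r\Omega=\xi$. Thus (4) gives

$$\partial_r\Omega=d\xi+\xi\Omega'-\Omega\xi'+\tfrac12\mathsf D_i\Omega\,\mathsf D_i\xi . \tag{8}$$

This system is triangular in the order, so each component is a polynomial in $r$.

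The case $N=4$ needs one more field. By (6),

$$d(ev)=-\psi^2v-e(\psi\cdot\chi)'=-d(\psi\cdot\chi),$$

so the $G_0$-invariant 2-form $V=ev+\psi\cdot\chi$ is closed. For $N=4$ we consider structures for which $V$ is exact, and we include in $H$ a 1-form $u$ with

$$du=V. \tag{9}$$

This is the abelian gauge field of the large $N=4$ algebra [15].

Under changes of frame, $u$ is invariant under $G_0$ and obeys $\partial_ru=\iota_rV$ and $\iota_ru=0$ along paths in $G_+$. This rule preserves (9). It is independent of the path, because $G_+$ is contractible and the closed form $V$ vanishes on pairs of vectors tangent to $G_+$. For $N\le3$ we have $V=0$ and set $u=0$.

### 2.3 A closed 3-form

Define

$$\begin{gathered}a=e'-2u,\qquad \zeta=\psi'+\chi,\qquad b=4e\,\zeta\cdot\zeta,\qquad \mathbb A=(a,A),\qquad \mathbb F=(da,F),\\ \langle(a,A),(c,C)\rangle=ac+(A+\star A)_{jk}(C+\star C)_{jk}.\end{gathered} \tag{10}$$

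The construction rests on the identity

$$\langle\mathbb F,\mathbb F\rangle+db=0 . \tag{11}$$

To verify it, put $w=e''-2v$ and $B=A'+\star A'$. Equations (6) and (9) give

$$\begin{gathered}da=ew-2\psi\cdot\zeta,\qquad F+\star F=eB-\psi\wedge\zeta-\star(\psi\wedge\zeta),\\ d\zeta=e\zeta'+\tfrac12e'\zeta+A\zeta-\tfrac12w\psi+B\psi .\end{gathered}$$

Consequently

$$\begin{aligned}(da)^2&=-4ew\,\psi\cdot\zeta+4(\psi\cdot\zeta)^2,\\ (F+\star F)_{jk}(F+\star F)_{jk}&=-8e\,\psi\cdot B\zeta+4\psi^2\zeta^2-4(\psi\cdot\zeta)^2,\\ db&=-4\psi^2\zeta^2+4ew\,\psi\cdot\zeta+8e\,\psi\cdot B\zeta ,\end{aligned}$$

and the three lines add up to zero.

Reversing the orientation of the $\eta_i$ changes the signs of $\star,\chi,v,u$. For $N=4$ this gives a second identity, and everything below holds for both.

Now consider two structures, each with local frames, such that on overlaps both sets of frames change by the same $G_0$-valued functions. With $\alpha=\mathbb A_1-\mathbb A_2$, set

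$$\begin{gathered}Q(\Omega_1,\Omega_2)=CS(\mathbb A_1,\mathbb A_2)+b_1-b_2,\\ CS(\mathbb A_1,\mathbb A_2)=\langle\alpha,\mathbb F_1+\mathbb F_2\rangle+\tfrac13\langle\alpha,\alpha^2\rangle .\end{gathered} \tag{12}$$

This form is invariant under simultaneous $G_0$ transformations, so it is globally defined. Since $d\,CS=\langle\mathbb F_1,\mathbb F_1\rangle-\langle\mathbb F_2,\mathbb F_2\rangle$, it is closed by (11).

We need two further properties. Locally,

$$CS(\mathbb A_1,\mathbb A_2)=CS(\mathbb A_1,0)-CS(\mathbb A_2,0)-d\langle\mathbb A_1,\mathbb A_2\rangle .$$

By induction this gives the chain rule

$$Q(\Omega_1,\Omega_n)=\sum_iQ(\Omega_i,\Omega_{i+1})+d\sum_{i<j}\langle\alpha_i,\alpha_j\rangle,\qquad \alpha_i=\mathbb A_i-\mathbb A_{i+1}. \tag{13}$$

Next, suppose that $\Omega_1$ is the transform of $\Omega_2$ by $\exp\xi\in G_+$. Let $\Omega(r)$ solve (8) with $\Omega(0)=\Omega_2$. The form $Q(\Omega(r),\Omega_2)$ is closed on $\Sigma\times[0,1]$ and vanishes at $r=0$. Moreover $\iota_re=0=\iota_r\mathbb A$. Integration over $r$ therefore gives

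$$\begin{gathered}Q(\Omega_1,\Omega_2)=d\beta(\Omega_1,\Omega_2),\\ \beta=-\int_0^1dr\,\Big[\langle\mathbb A(r)-\mathbb A_2,\partial_r\mathbb A(r)\rangle+8e\,\zeta(r)\cdot\nu\Big],\end{gathered} \tag{14}$$

where $\nu=\iota_r\zeta$ is a coefficient of $\xi$. The integrand is polynomial in $r$. Hence $\beta$ is a $G_0$-invariant polynomial in the components of $\Omega_2$, $\xi$ and $d\xi$.

### 2.4 Beltrami parametrization

The bundle of frames modulo $G_0$ is a tower of affine bundles. A partition of unity thus provides smooth local frames of the reference structure that differ only by $G_0$ on overlaps. We call their MC form $\mathring\Omega$ the *background*. For $N=4$ we assume that the reference structure is oriented and carries a field $\mathring u$.

Let $\hat\partial,\hat D_i$ be the combinations of $\partial,D_i$ that are dual to $\mathring e,\mathring\psi_i$. A frame of $H$ is *normalized* if

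$$\iota_{\hat\partial}(\Omega-\mathring\Omega)=0,\qquad \eta_i\,\iota_{\hat D_i}(\Omega-\mathring\Omega)\big|_{x=0}\ \text{ is linear in }\eta, \tag{15}$$

and the body of the matrix $S_{ij}=\iota_{\hat D_i}\psi_j$ has its eigenvalues in the open right half-plane. These conditions are $G_0$-covariant. They leave the coefficients $\iota_{\hat D_i}e$, which correspond to $H_\theta{}^z$, free.

We now show that a normalized frame exists and is unique, under an open condition on $H$.

*Orders 0 and 1.* Assume that $\Lambda=\iota_{\hat\partial}e^Z$ is invertible. A dilatation achieves $\iota_{\hat\partial}e=1$. A generator proportional to $x\eta_i$ shifts $\psi$ by a multiple of $e$, and achieves $\iota_{\hat\partial}\psi=0$.

Let $m_{ij}=\iota_{\hat D_i}\psi_j$ at this stage, and assume that the body of $mm^T$ has no eigenvalue in $(-\infty,0]$. The second condition in (15) requires $S$ to be symmetric. So $S$ is the principal square root of $mm^T$, which fixes the rotation.

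We call $H$ *admissible* if these two assumptions hold.

*Order $n\ge2$.* The transformations preserving the conditions of lower order are generated by $\xi_1+\xi_2+\dots$. Here $\xi_1(\eta)$ has order $n+1$, and $\xi_2$ has order $n+2$ and is divisible by $x$. The omitted terms only affect higher orders. By (8), the part of $\Omega$ of order $n$ changes by

$$-e\,\xi_2'+\psi_j\,\partial\xi_1/\partial\eta_j .$$

The first condition in (15) fixes $\xi_2$. The second then fixes $\xi_1$, because $\eta_iS_{ij}\partial/\partial\eta_j$ is invertible on polynomials of positive degree. Indeed, its eigenvalues are sums of eigenvalues of $S$.

We denote the normalized MC form by $\Omega_H$. By uniqueness, it has the same $G_0$ transition functions as the background. For $N=1$ the condition on $S$ only selects the sign of $\psi$, which drops out of $Q$. In that case it suffices that $\Lambda$ and $S$ be invertible, as is assumed in [1].

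The coefficients of $e=e^Z/\Lambda$ are the Beltrami coefficients. *All components of $\Omega_H$ are local functions of them.* To see this, proceed order by order:

- Contracting (4) with $\hat\partial$ expresses $\Omega'$ through the Lie derivative $\mathcal L_{\hat\partial}\Omega$ and components of lower order.
- The first equation in (6) gives $\psi\cdot\psi$. Contraction with the $\hat D_i$ gives $S^2$, hence $S$ and $\psi$.
- Let $U$ be the $x$-independent part of the next order. Then (4) gives $\delta U$ and (15) gives $JU$, where $\delta=\psi_i\partial/\partial\eta_i$ and $J=\eta_i\iota_{\hat D_i}$. These determine $U$, because $\delta J+J\delta=\psi_i\iota_{\hat D_i}+\eta_iS_{ij}\partial/\partial\eta_j$ is invertible in positive degree.

### 2.5 The anomaly

By a *cycle* we mean an integration functional $I$ on the 2-forms of $\Sigma$ that vanishes on exact forms. One example is integration over an embedded copy of $\Sigma_0$. For $(1,1)$ supersymmetry, another is

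$$I(Y)=\int_\Sigma d^4z\ \iota_D\iota_{\bar D}Y . \tag{16}$$

The integrand of (16) is a Berezin density. For $Y=dy$ it equals the total derivative $D(\iota_{\bar D}y)+\bar D(\iota_Dy)$.

Let $P$ parametrize a family of superdiffeomorphisms. Pull $H$ back to $\Sigma\times P$ and normalize its frame. The differential along $P$ is the BRS operator $s$. The $P$-components of $e$ and $\psi$ are the ghosts $C^z$ and $C^\theta$, that is, the MC forms of [1] adapted to the background.

Expand $Q=Q(\Omega_H,\mathring\Omega)$ by ghost number, $Q=Q_3^0+Q_2^1+Q_1^2+Q_0^3$. We define the anomaly, and the WZ action of a path $\varphi_t$ from the identity to $\varphi$, by

$$\mathcal A=I(Q_2^1),\qquad \Gamma[\varphi;H]=\int_0^1dt\ I(\iota_tQ). \tag{17}$$

All $H^{\varphi_t}$ are assumed admissible.

By section 2.4, $\mathcal A$ is local and involves only fields of the holomorphic sector. Closedness of $Q$ gives $sQ_2^1+dQ_1^2=0$, hence the consistency condition $s\mathcal A=0$. It also shows that $\Gamma$ is invariant under homotopies of the path. Furthermore, $\Gamma$ is additive under concatenation of paths.

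By Batchelor's theorem [16], $\Sigma$ is isomorphic as a smooth supermanifold to an odd vector bundle over $\Sigma_0$. (The holomorphic structures need not be split.) Let $\rho_r$ multiply the fibre coordinates by $r$, and put $h=\int_0^1dr\,\iota_r\rho^*$. Then $1=dh+hd+\rho_0^*$. Since $\Sigma_0$ carries no 3-forms, the local 2-form

$$K_H=h\,Q(\Omega_H,\mathring\Omega)\qquad\text{satisfies}\qquad dK_H=Q(\Omega_H,\mathring\Omega)\ \text{ on }\Sigma . \tag{18}$$

The choices made affect $\mathcal A$ only through normalization and local counterterms.

For the cycle, the homotopy formula gives $I(Y)=c\int_{\Sigma_0}Y+I(h\,dY)$ with a constant $c$. When $Y=\iota_tQ$, the last term is the $t$-derivative of the local functional $I(K_{H^{\varphi_t}})$.

Two backgrounds can be joined by a path in $G_+$, with parameter $r$. Closedness of $Q$ then shows that the two anomalies differ by the variation of $\int_0^1dr\,I(\iota_rQ)$, which is local.

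### 2.6 Wess-Zumino action

Let the genus be at least one. Write $\tilde\Sigma$ for the universal cover and put $X=(\tilde\Sigma\times\tilde\Sigma)/\pi_1$. The path $\varphi_t$ lifts $\varphi$ to a map $p\mapsto(p,\varphi(p))$ from $\Sigma$ to $X$.

We need two objects on $X$ that depend only on the background. The first is a $G_0$ identification $\Pi(p,q)$ of the frames at $q$ with those at $p$. The second is a 2-form $\kappa(p,q)$. They must satisfy

$$d\kappa=Q(\mathring\Omega_q^{\,\Pi},\mathring\Omega_p),\qquad \Pi=1\ \text{ and }\ \kappa=0\ \text{ on the diagonal}. \tag{19}$$

Such a pair always exists. Choose a constant curvature metric on $\Sigma_0$ and a connection on the odd bundle. Let $R_r(p,q)$ follow the geodesic from the body of $p$ to that of $q$, with the odd coordinates interpolated linearly. Identify the frames along this curve by parallel transport for $(\mathring e',\mathring A)$. This defines $\Pi$, and

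$$\kappa=\int_0^1dr\,\iota_rQ(R^*\mathring\Omega,\mathring\Omega_p)$$

satisfies (19) because $Q$ is closed.

The normalized frame of $H^\varphi$ and the pull-back of that of $H$ belong to the same structure. They therefore differ by a $G_0$ transformation $g$ followed by an element of $G_+$, both local in $\varphi$ and $H$. Decompose $g$ as $\Pi(p,\varphi(p))$ followed by $k=(\exp\ell,O)$. The quantities $\ell$ and $O$ are continued along the path from $\ell=0$, $O=1$. We introduce the five forms

$$\Omega_1=\Omega_{H^\varphi},\quad \Omega_2=(\varphi^*\Omega_H)^g,\quad \Omega_3=(\varphi^*\mathring\Omega)^g,\quad \Omega_4=\mathring\Omega^{\,k},\quad \Omega_5=\mathring\Omega, \tag{20}$$

and set $\alpha_i=\mathbb A_i-\mathbb A_{i+1}$.

**Main result.** *Let $N\le4$ and let the genus be at least one. For any cycle $I$ and any path of admissible structures $H^{\varphi_t}$,*

$$\boxed{\ \Gamma[\varphi;H]=I\Big(\beta(\Omega_1,\Omega_2)+\varphi^*K_H-K_H+\kappa(p,\varphi(p))+2\ell\,d\mathring a+\sum_{i<j}\langle\alpha_i,\alpha_j\rangle\Big)+W[O]\ } \tag{21}$$

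*Here $K_H$ may be any local primitive as in (18), and*

$$W[O]=\int_0^1dt\ I\big(\iota_t\,CS(\mathring A^{O_t},\mathring A)\big)$$

*is the Wess-Zumino-Witten term of the $SO(N)$ field $O$ in the fixed background $\mathring A$. It vanishes for $N=1$ and equals $2I\langle\ln O,\mathring F\rangle$ for $N=2$. The 2-form in (21) depends on finitely many derivatives of $\varphi$ at $p$, and of $H$ at $p$ and $\varphi(p)$.*

For the proof, regard (20) as forms on $\Sigma\times[0,1]$, with $\varphi=\varphi_t$, and apply (13) to $Q=Q(\Omega_1,\Omega_5)$. The four links are

$$\begin{aligned}Q(\Omega_1,\Omega_2)&=d\beta(\Omega_1,\Omega_2),\\ Q(\Omega_2,\Omega_3)&=\varphi_t^*Q(\Omega_H,\mathring\Omega)=d\,\varphi_t^*K_H,\\ Q(\Omega_3,\Omega_4)&=Q\big((\varphi_t^*\mathring\Omega)^\Pi,\mathring\Omega\big)=d\,\kappa(p,\varphi_t(p)),\\ Q(\Omega_4,\Omega_5)&=d(2\ell\,d\mathring a)+CS(\mathring A^{O},\mathring A).\end{aligned}$$

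The first line is (14). The second and third follow from the $G_0$ invariance of $Q$, together with (18) and (19). The fourth follows from (7), since $b$ is invariant.

Hence $Q=dY+CS(\mathring A^O,\mathring A)$, where $Y$ is the 2-form in (21) without the term $-K_H$. As $I$ vanishes on exact forms, $I(\iota_t\,dY)=\partial_tI(Y)$. At $t=0$ we have $\Omega_1=\Omega_2$ and $\Omega_3=\Omega_4=\Omega_5$, so that $Y=K_H$. Integration over $t$ gives (21). For $N=2$ the connection is abelian and $CS(\mathring A^O,\mathring A)=2d\langle\ln O,\mathring F\rangle$. This completes the proof.

In genus zero, take for $X$ the set of pairs whose bodies are not antipodal. The same proof gives (21) for paths that never send a point to its antipode. Every path is a finite concatenation of such paths, so additivity determines $\Gamma$ in general.

## 3 The case $N=1$

### 3.1 Geometric framework

We now take $(1,1)$ supersymmetry and the Berezin cycle (16). Here $A=\chi=0$, $a=e'$ and $b=4e\psi'^2$.

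Along the flow (8), $\psi(r)=\psi(0)-r\,e\nu$. Since $\nu^2=0$, both $a(r)$ and $e\psi'(r)\nu$ are affine in $r$. The first term in (14) therefore vanishes, and the second gives

$$\beta(\Omega_1,\Omega_2)=4(\psi_1-\psi_2)(\psi_1'+\psi_2'), \tag{22}$$

where the subscripts label the frames. Note that $\psi'$ is only needed modulo $e$.

There is also a superconformally covariant choice of $K_H$. With $e^z=dz-\theta d\theta$ and similarly for $e^{\bar z}$, expand

$$Q(\Omega_H,\mathring\Omega)=\sum_{m+n=3}d\theta^m\,d\bar\theta^n\,T_{mn}+e^{\bar z}\,d\theta^2\,T+\dots$$

Then

$$K_H=-e^z(d\theta\,T_{30}+d\bar\theta\,T_{21})-e^{\bar z}(d\theta\,T_{12}+d\bar\theta\,T_{03})+e^ze^{\bar z}(DT_{12}-T). \tag{23}$$

To see this, take any primitive in a small chart. Remove its $d\theta\,d\bar\theta$ term by subtracting $d(d\bar\theta\,y)$; the equation for $y$ is locally solvable by the Dolbeault lemma. Remove its $d\theta^2$ and $d\bar\theta^2$ terms by subtracting $d(e^zy_1+e^{\bar z}y_2)$.

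For a primitive without these three terms, comparison of coefficients forces (23). The absence of these terms is a coordinate-independent property, so the local expressions agree on overlaps. In particular, $I(K_H)=0$.

### 3.2 The WZ action in genus $g\ge2$

Let the reference SRS be a quotient of the upper half superplane by a Fuchsian subgroup of $OSp(1|2)$ [17]. For $p=(z,\theta)$ write $\bar p=(z,\theta)$ with $z,\theta$ replaced by $\bar z,\bar\theta$. For points $p,q$ in opposite half-planes, set

$$z_{pq}=z_p-z_q-\theta_p\theta_q,\qquad \lambda_{pq}=\frac{\theta_p-\theta_q}{z_{pq}},\qquad e_p=dz_p-\theta_p\,d\theta_p .$$

Let $\Omega_{pq}$ belong to the Möbius frame that sends $0$ to $p$ and $\infty$ to $q$. Its components are

$$e=e_p,\qquad \psi_{pq}=d\theta_p-e_p\lambda_{pq},\qquad a_{pq}=-2\,d_p\ln z_{pq},\qquad \psi'_{pq}=d_q\lambda_{pq}=-\frac{\psi_{qp}}{z_{pq}} . \tag{24}$$

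They can be checked directly in (6). If a Möbius map multiplies $e_p$ by $L_p$, it multiplies $z_{pq}$ by $\sqrt{L_pL_q}$. So the components transform as in (7), and $\mathring\Omega=\Omega_{p\bar p}$ is a background.

For this background, $\hat\partial=\partial+\lambda_{p\bar p}D$. Contracting (6) with $\hat\partial$ gives the normalized components of any structure $H$:

$$\begin{gathered}e=\frac{e^Z}{\Lambda},\qquad \psi=\frac{d\Theta-e\,\hat\partial\Theta}{\sqrt\Lambda},\\ a=\mathcal L_{\hat\partial}\,e-\frac{2e}{z_{p\bar p}},\qquad \psi'=\mathcal L_{\hat\partial}\,\psi-\frac{\psi}{z_{p\bar p}}\ \ (\mathrm{mod}\ e).\end{gathered} \tag{25}$$

Put $\varpi_{pq}=e_pe_q/z_{pq}^2$. We claim that (19) is solved by the dilatation $\Pi=(z_{q\bar q}/z_{p\bar q})^2$ and the rational form

$$\begin{aligned}\kappa(p,q)={}&\beta(\Omega_{\bar qq},\Omega_{\bar qp})+\beta(\Omega_{p\bar q},\Omega_{p\bar p})+4(\varpi_{q\bar q}-\varpi_{p\bar q})\\&+(a_{\bar qp}-a_{\bar qq})(a_{p\bar q}-a_{p\bar p}).\end{aligned} \tag{26}$$

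Each term is Möbius invariant and vanishes for $p=q$. To compute $d\kappa$, note that (24) implies

$$a_{pq}+a_{qp}=-2\,d\ln z_{pq},\qquad b_{pq}-b_{qp}=4\,d\varpi_{pq}.$$

The first relation gives $a^\Pi_{q\bar q}-a_{p\bar q}=a_{\bar qp}-a_{\bar qq}$ and $da_{pq}=-da_{qp}$. Together with the second, this yields

$$Q(\Omega^\Pi_{q\bar q},\Omega_{p\bar q})=Q(\Omega_{\bar qq},\Omega_{\bar qp})+4\,d(\varpi_{q\bar q}-\varpi_{p\bar q}).$$

The frames $\Omega_{\bar qq}$ and $\Omega_{\bar qp}$ differ by an element of $G_+$, and so do $\Omega_{p\bar q}$ and $\Omega_{p\bar p}$. Applying (13) and (14) to the chain $\Omega^\Pi_{q\bar q},\ \Omega_{p\bar q},\ \Omega_{p\bar p}$ proves the claim.

Now let $L=\iota_{\hat\partial}\,\varphi^*e_H$ and $\ell=\ln(L/\Pi)$. The forms (20) have the components

$$\begin{gathered}a_1=a_{H^\varphi},\quad a_2=\varphi^*a_H+d\ln L,\quad a_3=\varphi^*\mathring a+d\ln L,\quad a_4=\mathring a+d\ell,\quad a_5=\mathring a,\\ \psi_1=\psi_{H^\varphi},\quad \psi_1'=\psi'_{H^\varphi},\quad \psi_2=L^{-1/2}\varphi^*\psi_H,\quad \psi_2'=L^{1/2}\varphi^*\psi_H' .\end{gathered}$$

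With $\alpha_i=a_i-a_{i+1}$, eq. (21) becomes

$$\boxed{\ \Gamma=\int_\Sigma d^4z\ \iota_D\iota_{\bar D}\Big[4(\psi_1-\psi_2)(\psi_1'+\psi_2')+\varphi^*K_H+\kappa(p,\varphi(p))+2\ell\,d\mathring a+\sum_{i<j}\alpha_i\alpha_j\Big]\ } \tag{27}$$

The integrand is smooth and single-valued, and every term is given by (22)–(26).

The path enters only through the lift of $\varphi$ and the branch of $\ell$. Both are fixed by the homotopy class of the underlying path in ${\rm Diff}_0(\Sigma_0)$, and this group is contractible for $g\ge2$ [18]. Thus (27) depends only on $\varphi$ and $H$.

### 3.3 The superplane and the restricted geometry

On the superplane, take the translation frame as background and assume that the fields decay at infinity. Then $a=\partial e$, $\psi'=\partial\psi$ and

$$Q=\partial e\,d\partial e+4e(\partial\psi)^2 .$$

Insert between $\Omega_H$ and $\mathring\Omega$ the translation frame of a global chart $(Z,\Theta)$, dilated by $\Lambda$. For this frame $a=d\ln\Lambda$ and $\psi'=0$. Equations (13) and (22) give

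$$Q=dY,\qquad Y=\partial e\ d\ln\Lambda-4\,e\,\frac{\partial\Theta}{\sqrt\Lambda}\,\partial\psi . \tag{28}$$

Now impose $H_\theta{}^z=\iota_De=0$, so that $\iota_D\psi=1$. Write $\mathsf H=\iota_{\bar D}e=H_{\bar\theta}{}^z$ and $C=\iota_te$. Then

$$I(Y)=\int d^4z\,\partial\mathsf H\,D\ln\Lambda=-\int d^4z\,\mathsf H\,\partial D\ln\Lambda .$$

Thus $\Gamma=2\Gamma_{WZ}$, with $\Gamma_{WZ}$ given by eq. (1).

The anomalies agree with the same normalization. The first equation in (6) gives $\iota_{\bar D}\psi=-\frac12D\mathsf H$ and $\iota_t\psi=\frac12DC$. Moreover $\iota_DQ=-2\,\partial e\,\partial\psi$. Hence

$$I(\iota_tQ)=\int d^4z\,(\partial\mathsf H\,\partial DC+\partial C\,\partial D\mathsf H)=-2\int d^4z\ C\,\partial^2D\,\mathsf H . \tag{29}$$

In higher genus, the restricted anomaly of [3] (see also eq. (16) of [5]) depends on a holomorphic superprojective connection. In the charts of the associated projective atlas it is proportional to (29). We check that ours agrees with it up to a local counterterm.

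For $H_\theta{}^z=0$, the map $(Z,\Theta)$ is superconformal at fixed $(\bar z,\bar\theta)$. Composing it with the background frame gives the normalized frame. Therefore $\Omega_H-\mathring\Omega$ vanishes on $\partial$ and $D$, and its $\bar D$-component is linear in $\mathsf H$.

In a projective chart labelled $\mu$, interpolate between the translation frame and $\mathring\Omega$, as in section 2.5. Each monomial in the counterterm contains exactly one factor contracted with $\bar D$, so the counterterm is affine in $\mathsf H$. For $C$ supported in the chart, our anomaly is thus (29) plus the variation of $\int d^4z\,t_\mu\mathsf H$, where $t_\mu$ is independent of the fields.

On an overlap, the variation of $\int d^4z\,(t_\mu-t_{\mu'})\mathsf H$ must vanish for all $C$ and $\mathsf H$. Its part linear in $\mathsf H$ says that the $\frac32$-differential $t_\mu-t_{\mu'}$ has vanishing Lie derivative along every $C$. Hence $t_\mu=t_{\mu'}$, and the $t_\mu$ define a global counterterm. A partition of unity applied to $C$ completes the comparison.

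## 4 Concluding remarks

The content of the anomalies for $N\ge2$ can be read off in a flat background. There, with $\iota_\partial u=0$ when $N=4$,

$$\iota_\partial Q=4\,\zeta\cdot\zeta-\langle\mathbb A,\partial\mathbb A\rangle,\qquad a=\partial e-2u,\qquad \zeta=\partial\psi+\chi .$$

The $d\bar z$ component of ghost number one contains the Virasoro anomaly $c\,\partial^3\mu$, its fermionic partners and a current algebra anomaly.

For $N=4$, the two orientations involve the two $su(2)$ factors of $so(4)$ separately. Their linear combinations carry the two independent levels of the large $N=4$ algebra [15]. Gauge transformations $u\to u+d\gamma$ can be included in (21) by applying them to $\Omega_1,\dots,\Omega_4$, which replaces $\ell$ by $\ell-2\gamma$.

The range $N\le4$ is the natural one, since the contact superalgebras have no non-trivial central extension for $N>4$ [19].

Two limitations remain. For $N\ge2$, we have given the background form $\kappa$ as a one-dimensional integral, and not in a rational form like (26). Also, the WZ action describes the dependence of an effective action along the orbits of the superdiffeomorphism group. Its dependence on the supermoduli, which enters a full Polyakov action [6, 7], is not determined here.
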